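\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{On sets of the Euclidean plane avoiding distance 1,\\ measurable or not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bellitto, P\^echer and S\'edillot proved that $m_1(\R^2)\le 0.25647$ and
$\chi_f(\R^2)\ge 3.8991$ by integer programming on a graph with 607 vertices. We
derive both bounds from two counting inequalities, on four and on eight points,
and from the fact that a radial positive definite function on the plane is
continuous away from the origin, even if it is not assumed measurable. Our
contribution is a short proof of this fact. One numerical ingredient remains: an
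explicit inequality in one real variable, which we quote from Ambrus and Matolcsi.
\end{abstract}

\section{Introduction}

A set $A\subset\R^2$ \emph{avoids distance 1} if no two of its points are at
Euclidean distance exactly 1. If $A$ is measurable, its \emph{upper density} is
$\limsup_{R\to\infty}\mathrm{Leb}(A\cap[-R,R]^2)/(2R)^2$, and $m_1(\R^2)$ is the
supremum of this quantity over such sets. Croft \cite{Croft} showed that
$m_1(\R^2)\ge 0.2293$. Fourier analysis and linear programming have given the upper
bounds $0.2685$ \cite{OV}, $0.2588$ \cite{KMOR}, $0.25442$ \cite{AM} and $0.2470$
\cite{ACMVZ}. The last one settles Erd\H{o}s' conjecture that $m_1(\R^2)<1/4$.

An \emph{$(a:b)$-coloring} of the plane is a list of $a$ sets avoiding distance 1
that covers every point at least $b$ times. The \emph{fractional chromatic number}
$\chi_f(\R^2)$ is the infimum of $a/b$ over these colorings. The color classes need
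not be measurable, so lower bounds have traditionally come from finite
unit-distance graphs. Cranston and Rabern \cite{CR} obtained $76/21$. Bellitto,
P\^echer and S\'edillot then computed a maximum-weight independent set in a graph
with 607 vertices, and deduced the following.

\begin{theorem}[\cite{BPS}]\label{th:main}
We have $m_1(\R^2)\le 0.25647$ and $\chi_f(\R^2)\ge 3.8991$.
\end{theorem}

Two further routes to Theorem~\ref{th:main} are now known, both with better
constants. Matolcsi, Ruzsa, Varga and Zs\'amboki \cite{MRVZ} prove
$\chi_f(\R^2)\ge4$. Their certificate consists of $16855$ rational numbers, with
numerators and denominators of about 250 digits, and is tested against $182304$
independent sets. D\'ucz and Varga \cite{DV} extend this method to get
$\chi_f(\R^2)>4$. On the second route, the work of Li and Su \cite{LS} gives
$\chi_f(\R^2)\ge 1/m_1(\R^2)$, so that the Fourier bounds apply to $\chi_f(\R^2)$.
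The computation is then far smaller, but one needs a rigidity theorem of OpenAI
\cite[Theorem 2.3]{OAI}, whose proof is a transfinite induction along a
Furstenberg--Zimmer tower followed by an argument in number fields.

We simplify the second route. We prove the rigidity theorem from scratch, by van
der Corput's inequality and the reflection of one root of a trinomial in the unit
circle. We then apply it directly to a correlation function, so the construction
of a measurable set in \cite{LS} is not needed. No independent sets are enumerated.

The proof is not free of computation. Its last step uses the witness function of
Ambrus and Matolcsi \cite{AM}, an explicit sum of Bessel functions whose lower
bound they checked numerically (Lemma~\ref{lem:witness}). For measurable sets our
argument is in substance theirs. What is new is the short passage from this
one-variable inequality to arbitrary sets, and hence to $\chi_f(\R^2)$.

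The plan is the following:
\begin{itemize}
\item Section~\ref{sec:prelim} attaches a correlation function to a measurable set
or to a coloring, and proves the two counting inequalities;
\item Section~\ref{sec:radial} shows that such a function is a mixture of Bessel
functions;
\item Section~\ref{sec:proof} gives the witness and concludes.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We first fix our vocabulary (Subsection~\ref{sub:means}), and then reduce both
halves of Theorem~\ref{th:main} to one statement (Subsection~\ref{sub:corr}).

\subsection{Means and positive definite functions}\label{sub:means}

We identify $\R^2$ with $\C$. A function $f$ on $\C$ is \emph{radial} if $f(z)$
depends only on $|z|$. A function $f$ on an abelian group is \emph{positive
definite} if all the finite matrices $(f(z_i-z_j))_{i,j}$ are positive
semidefinite. By Bochner's theorem, a continuous positive definite function on a
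locally compact abelian group is the Fourier transform of a unique finite positive
measure on the dual group. We use this for $\R^2$ and for countable discrete
groups. The average of $e^{i\xi\cdot z}$ over the circle $|z|=r$ is $J_0(r|\xi|)$,
where $J_0$ is the Bessel function of order 0.

A \emph{mean} is a positive linear functional on an algebra of bounded functions
that sends $1$ to $1$. Means satisfy the inequalities of Jensen and
Cauchy--Schwarz. Every solvable group is amenable: it has a right-invariant mean
defined on all of its bounded functions.

\subsection{Correlation functions}\label{sub:corr}

A \emph{model of density} $\delta>0$ is a family $(X_z)_{z\in\C}$ of
$\{0,1\}$-valued functions on some set, with a mean $\E$ on the algebra that they
generate, such that
\[
X_yX_z=0\ \text{ if } |y-z|=1,\qquad \E X_z=\delta,\qquad \E X_yX_z=\delta f(y-z)
\]
for some radial function $f$, called the \emph{correlation function}. The use of
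amenability to build models is taken from \cite{MRVZ}.

\begin{lemma}\label{lem:model}
A measurable set of upper density $\delta>0$ that avoids distance 1 yields a model
of density $\delta$. An $(a:b)$-coloring yields a model of density at least $b/a$.
\end{lemma}

\begin{proof}
Let $G$ be the group of motions $g(z)=x+uz$, where $x\in\C$ and $|u|=1$. Given a
set $A$ avoiding distance 1, put $X_z(g)=\mathbf 1_A(g(z))$. We have
$X_{h(z)}(g)=X_z(gh)$, and $G$ is transitive on ordered pairs of points at a given
distance. So every right-invariant mean with $\E X_0>0$ gives a model.

If $A$ is measurable, choose $R_j\to\infty$ realizing its upper density. Average
over $x\in[-R_j,R_j]^2$ and over $u$, and take the limit along a free ultrafilter.
A fixed right translation changes these averages by $O(1/R_j)$, so the limit is
right-invariant, and $\E X_0=\delta$.

For a coloring, take a right-invariant mean on the solvable group $G$. The $a$
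functions $X_0$ given by the color classes add up to at least $b$, so one of them
has mean at least $b/a$.
\end{proof}

Let $\zeta=e^{i\pi/6}$. For a triple $\tau=(p,q,r)$ of points, and for
$v=e^{i\theta}$, define
\begin{align*}
T_\tau(f)&=f(p)+f(q)+f(r)-f(p-q)-f(q-r)-f(r-p),\\
S_\theta(f)&=2f(v-\zeta)+2f(v-\bar\zeta)+f(v+i)+f(v-i)+f(v-\sqrt3)-f(v+\sqrt3).
\end{align*}
The first inequality below comes from \cite{DOV}. The second is the constraint (CT)
of \cite{AM}, which is obtained there from triple correlations.

\begin{lemma}\label{lem:count}
The correlation function of a model of density $\delta$ satisfies $f(0)=1$ and
$f(1)=0$, and $f-\delta$ is positive definite. For all $\tau$ and $\theta$,
\[
T_\tau(f)\le1\qquad\text{and}\qquad S_\theta(f)\ge 6-1/\delta .
\]
\end{lemma}

\begin{proof}
The two values are clear. Positive definiteness follows from
$\delta\,(f(y-z)-\delta)=\E(X_y-\delta)(X_z-\delta)$.

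Since $k-\binom k2\le1$ for $k=0,1,2,3$, we have
\[
X_0(X_p+X_q+X_r)-X_pX_q-X_qX_r-X_rX_p\le X_0 .
\]
Taking means gives $T_\tau(f)\le1$.

Consider the unit triangles $\{\zeta,\bar\zeta,\sqrt3\}$ and
$\{v,v+\zeta,v+\bar\zeta\}$. Each of their six vertices is at distance 1 from $0$
or from $v+\sqrt3$. Hence
\[
(1-X_\zeta-X_{\bar\zeta}-X_{\sqrt3})\,(1-X_v-X_{v+\zeta}-X_{v+\bar\zeta})
\ \ge\ X_0X_{v+\sqrt3},
\]
because both factors on the left are nonnegative, and both equal 1 when the right
side does. Take means and divide by $\delta$. As $\zeta+\bar\zeta=\sqrt3$,
$\zeta-\bar\zeta=i$ and $f(v)=0$, the result is $1/\delta-6+S_\theta(f)\ge0$.
\end{proof}

\section{Radial positive definite functions}\label{sec:radial}

This section proves the following statement, in which no regularity is assumed.

\begin{theorem}\label{th:radial}
Let $\varphi:\C\to\R$ be radial and positive definite. There is a positive measure
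$\nu$ on $[0,\infty)$, of mass at most $\varphi(0)$, such that
\[
\varphi(z)=\int J_0(t|z|)\,d\nu(t)\qquad\text{for all } z\ne0 .
\]
\end{theorem}

For measurable $\varphi$ this is due to Crum \cite{Crum}. The general case follows
from Proposition~\ref{prop:rigid} below, which for the field of algebraic numbers
is the rigidity theorem of \cite{OAI}. We keep the setting of \cite{OAI} and its
overall plan: pass to differences of random characters, and use identities between
sums of unit vectors to bound a Fourier transform from below on an interval of
radii. Lemma~\ref{lem:vdc} and the trinomials of Subsection~\ref{sub:root} replace
the tower and the number fields.

\subsection{Wild measures}

Let $E\subset\C$ be a countable algebraically closed field that is stable under
complex conjugation, and let $K=\{u\in E:|u|=1\}$. Let $D$ be the compact
metrizable group of all characters of the discrete group $(E,+)$. The characters
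$z\mapsto e^{i\xi\cdot z}$ with $\xi\in\R^2$ form a $\sigma$-compact subgroup $C$
of $D$. Each nonzero $y\in E$ acts on $D$ by the automorphism
$\chi\mapsto\chi(y\,\cdot)$, which maps $C$ onto itself.

For a probability measure $\mu$ on $D$, write $e_z(\chi)=\chi(z)$ and
$\hat\mu(z)=\int e_z\,d\mu$. If $\mu$ is $K$-invariant, then $\hat\mu(z)$ is real
and depends only on $|z|$. As in \cite{OAI}, we call $\mu$ \emph{wild} if it is
$K$-invariant and $\mu(C)=0$.

\begin{proposition}\label{prop:rigid}
If $\mu$ is wild, then $\hat\mu(z)=0$ for every nonzero $z\in E$.
\end{proposition}

Fix an invariant mean $\M$ on $K$. The mean of a bounded family $(v_u)_{u\in K}$ in
a Hilbert space is defined by $\langle\M_uv_u,w\rangle=\M_u\langle v_u,w\rangle$.
If $\pi$ is a unitary representation of $K$ and $k\neq0$ is an integer, then
$\M_u\pi(u^k)v$ is the orthogonal projection of $v$ on the invariant vectors.
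Indeed it is invariant, since $u\mapsto u^k$ maps $K$ onto $K$, and it has the same
inner product as $v$ with every invariant vector.

This has two consequences. First, a positive definite function on $K$, being of the
form $\langle\pi(u)v,v\rangle$, has nonnegative mean. Second, if
$\mu=\int\mu_s\,ds$ is the ergodic decomposition of a $K$-invariant probability
measure on $D$, then
\begin{equation}\label{eq:erg}
\M_u\,\hat\mu(y+u^kz)=\int\hat\mu_s(y)\,\hat\mu_s(z)\,ds\qquad(y,z\in E,\ k\ne0).
\end{equation}
Put $\Delta\mu=\int\mu_s*\mu_s\,ds$. This is a $K$-invariant probability measure,
and by \eqref{eq:erg},
\begin{equation}\label{eq:delta}
\widehat{\Delta\mu}(z)=\int\hat\mu_s(z)^2\,ds=\M_u\,\hat\mu\big((u^k-1)z\big)
\qquad(k\ne0).
\end{equation}
In particular $\widehat{\Delta\mu}\ge0$.

In the next lemma, part (a) is the coset argument of \cite{OAI}. Part (b) uses a
classical device for extracting the continuous part of a representation (compare
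\cite{dLG}).

\begin{lemma}\label{lem:wild}
Let $\mu$ be wild.
\begin{itemize}
\item[(a)] The measure $\Delta\mu$ is wild.
\item[(b)] There is no $c>0$ such that $\hat\mu\ge c$ at all the points of $E$ in
some open disc.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\chi\notin C$. The cosets $\chi(u\,\cdot)C$ with $u\in K$ are pairwise
distinct, since $\chi((u-u')\,\cdot)\notin C$ for $u\ne u'$. An invariant
probability measure gives the same mass to these infinitely many disjoint sets, so
this mass is 0. Thus a wild measure vanishes on every coset of $C$. Almost every
$\mu_s$ is wild, and then
$(\mu_s*\mu_s)(C)=\int\mu_s(\chi^{-1}C)\,d\mu_s(\chi)=0$.

(b) Let $H_\varepsilon$ be the closed convex hull of $\{e_z:|z|<\varepsilon\}$ in
$L^2(\mu)$. By weak compactness, $H=\bigcap_{\varepsilon>0}H_\varepsilon$ is
nonempty. Let $w$ be its unique element of least norm. If $z_j\to0$ in $E$, every
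weak limit point of $e_{z_j}w$ lies in $H$ and has norm at most $\|w\|$, so it
equals $w$. Therefore $z\mapsto\langle e_zw,w\rangle$, the Fourier transform of
$|w|^2\mu$, is continuous at $0$ for the Euclidean topology. Being positive
definite, it is uniformly continuous and extends to a continuous positive definite
function on $\C$. By Bochner's theorem on $\R^2$ and uniqueness on $D$, the measure
$|w|^2\mu$ is carried by $C$. Hence $w=0$. But if $\hat\mu\ge c$ near a point
$y\in E$, then $\langle e_z,e_{-y}\rangle\ge c$ for all small $z$, and so
$\langle w,e_{-y}\rangle\ge c$.
\end{proof}

\subsection{Averages along polynomials}

The average of $\hat\mu$ along a polynomial is controlled by the leading
coefficient alone. This is a form of the usual bound for multiple ergodic averages
by Gowers--Host--Kra seminorms \cite{HK}.

\begin{lemma}\label{lem:vdc}
Let $\mu$ be a $K$-invariant probability measure on $D$. Let $Q\in E[Z]$ have degree
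at most $n$, and let $c$ be its coefficient of $Z^n$. Then
\[
\big(\M_u\,\hat\mu(Q(u))\big)^{2^n}\le\widehat{\Delta^n\mu}(c).
\]
\end{lemma}

\begin{proof}
Write $I(Q)=\M_u\,\hat\mu(Q(u))$. For $n=0$ there is equality, so let $n\ge1$. Put
$v_u=e_{Q(u)}\in L^2(\mu)$ and $v=\M_uv_u$, so that $I(Q)=\langle v,1\rangle$. The
function
\[
h\longmapsto\M_u\langle v_{hu}-v,\,v_u-v\rangle=\M_u\langle v_{hu},v_u\rangle-\|v\|^2
\]
is positive definite on $K$, so its mean is nonnegative. Since $\hat\mu$ is radial,
\[
\langle v_{hu},v_u\rangle=\hat\mu(Q_h(u)),\qquad\text{where }
Q_h(Z)=\frac{Q(hZ)-Q(Z)}{Z}.
\]
Hence $I(Q)^2\le\|v\|^2\le\M_hI(Q_h)$. The polynomial $Q_h$ has degree at most
$n-1$, and its coefficient of $Z^{n-1}$ is $(h^n-1)c$. By Jensen's inequality,
induction and \eqref{eq:delta},
\[
I(Q)^{2^n}\le\M_h\,I(Q_h)^{2^{n-1}}
\le\M_h\,\widehat{\Delta^{n-1}\mu}\big((h^n-1)c\big)=\widehat{\Delta^n\mu}(c).
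\qedhere
\]
\end{proof}

\subsection{Reflecting a root}\label{sub:root}

Replacing a factor $Z-\rho$ of a polynomial by $1-\bar\rho Z$ does not change its
modulus on the unit circle, but multiplies the modulus of its leading coefficient
by $|\rho|$. We use this classical fact to spread information from one radius to
an interval of radii.

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Suppose that $\hat\mu(z)\ne0$ for some $z\ne0$. After passing to a suitable ergodic
component and acting by $z$, we may assume that $\mu$ is wild and ergodic, with
$\lambda=\hat\mu(1)\ne0$. Put $\eta=|\lambda|^3/2$ and fix an integer
$N\ge\eta^{-2}$. Below, $n$ and $n'$ range over $\{2,\dots,N+1\}$.

Let $x\in E$ be any real number with $1<x<2^{1/(N+1)}$. Since $x-1<x^n<x+1$, there
is a complex number $\rho_n$ with $|\rho_n|=x$ and $|1+\rho_n|=x^n$. It is a root
of $Z^2-(x^{2n}-x^2-1)Z+x^2$, so it lies in $E$. Then
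$\omega_n=-(1+\rho_n)/\rho_n^n$ belongs to $K$, and $\rho_n$ is a root of
\[
P_n(Z)=1+Z+\omega_nZ^n .
\]
The polynomial $Q_n(Z)=P_n(Z)\,(1-\bar\rho_nZ)/(Z-\rho_n)$ has degree $n$, its
leading coefficient has modulus $x$, and $|Q_n|=|P_n|$ on $K$.

We claim that $|\M_u\,\hat\mu(P_n(u))|\ge\eta$ for some $n$. Let
$V_u=\frac1N\sum_ne_{\omega_nu^n}-\lambda\in L^2(\mu)$. Each $e_{\omega_nu^n}$ has
integral $\lambda$, so
\[
\|V_u\|^2=\frac1{N^2}\sum_{n,n'}
\Big(\hat\mu\big(\omega_nu^{n-n'}-\omega_{n'}\big)-\lambda^2\Big).
\]
By \eqref{eq:erg} and ergodicity, the terms with $n\ne n'$ have mean 0. Thus
$\M_u\|V_u\|^2\le1/N\le\eta^2$. Next,
\[
\frac1N\sum_n\hat\mu(P_n(u))=\lambda\,\hat\mu(1+u)+\int e_{1+u}V_u\,d\mu .
\]
The first term on the right has mean $\lambda^3$ by \eqref{eq:erg}, and the mean of
the second is at most $\eta$ in modulus. As $|\lambda|^3=2\eta$, the claim follows.

Since $\hat\mu(P_n(u))=\hat\mu(Q_n(u))$, Lemma~\ref{lem:vdc} gives
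$\widehat{\Delta^n\mu}(x)\ge\eta^{2^n}$ for this $n$. The index $n$ may depend on
$x$, but all the functions $\widehat{\Delta^n\mu}$ are nonnegative and radial. So
the measure $\mu'=\frac1N\sum_n\Delta^n\mu$ satisfies
\[
\widehat{\mu'}(z)\ge\eta^{2^{N+1}}/N
\qquad\text{for all $z\in E$ with } 1<|z|<2^{1/(N+1)} .
\]
It is wild by Lemma~\ref{lem:wild}(a), and this contradicts
Lemma~\ref{lem:wild}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:radial}]
By Bochner's theorem, the restriction of $\varphi$ to $E$ is the Fourier transform
of a measure of mass $\varphi(0)$ on $D$, which is $K$-invariant by uniqueness. By
Proposition~\ref{prop:rigid}, the part of this measure outside $C$ contributes
nothing at $z\ne0$. So $\varphi$ agrees on $E\setminus\{0\}$ with
$\psi(z)=\int e^{i\xi\cdot z}\,d\sigma(\xi)$, where $\sigma$ is a positive measure
on $\R^2$ of mass at most $\varphi(0)$. The continuous function $\psi$ is
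determined by the values of $\varphi$ at nonzero algebraic numbers, so it does not
depend on $E$. Every complex number lies in some field $E$ as above, hence
$\varphi=\psi$ on $\C\setminus\{0\}$. Averaging over circles gives the result, with
$\nu$ the image of $\sigma$ under $\xi\mapsto|\xi|$.
\end{proof}

\section{A witness proving Theorem~\ref{th:main}}\label{sec:proof}

Theorem~\ref{th:radial} makes the linear programming method of \cite{OV} available
for every model. We recall the witness of \cite{AM} in
Subsection~\ref{sub:witness} and apply it in Subsection~\ref{sub:end}.

\subsection{The witness of Ambrus and Matolcsi}\label{sub:witness}

With the data of Table~\ref{tab:data}, let $\tau_j=(p_j,q_j,\bar q_j)$ and, for a
radial function $f$,
\[
L(f)=10.9610\,f(1)+\sum_{j=1}^{10}w_j\,T_{\tau_j}(f)
-\sum_{k=1}^{5}w'_k\,S_{\theta_k}(f).
\]
We have $\sum_jw_j=2.7706$ and $\sum_kw'_k=1.8937$. The value $f(0)$ does not occur
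in $L(f)$.

\begin{table}[ht]
\centering
\begin{tabular}[t]{rrr}
$p_j$ & $q_j$ & $w_j$\\ \hline
$-0.123996$ & $1.946331+0.501521\,i$ & $0.1938$\\
$-0.157711$ & $0.542869+0.499760\,i$ & $0.2751$\\
$0.553873$ & $-0.276937+0.479669\,i$ & $0.5080$\\
$-0.424898$ & $0.382590+0.490199\,i$ & $0.3069$\\
$2.706370$ & $1.842120+0.506318\,i$ & $0.3405$\\
$-0.955984$ & $0.026128+0.112481\,i$ & $0.3362$\\
$-0.767499$ & $0.143459+0.340280\,i$ & $0.1962$\\
$0.476394$ & $-0.337821+0.486967\,i$ & $0.0133$\\
$0.668340$ & $-0.199610+0.428893\,i$ & $0.5532$\\
$-0.177622$ & $0.519323+0.499597\,i$ & $0.0474$
\end{tabular}
\qquad
\begin{tabular}[t]{rr}
$\theta_k$ & $w'_k$\\ \hline
$1.851176$ & $0.3056$\\
$1.864223$ & $0.6558$\\
$1.911210$ & $0.1174$\\
$1.935475$ & $0.5306$\\
$1.954980$ & $0.2843$
\end{tabular}
\caption{The data of \cite[Appendix]{AM}, with the weights rounded to four
decimals.}\label{tab:data}
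\end{table}

\begin{lemma}[\cite{AM}]\label{lem:witness}
The function $F(t)=L\big(z\mapsto J_0(t|z|)\big)$ satisfies $F(t)\ge-1.48$ for all
$t\ge0$.
\end{lemma}

With unrounded weights, $1.402497\ldots+F(t)$ is the function $W(t)$ of
\cite[Section 5]{AM}, whose nonnegativity is checked there
numerically.\footnote{In \cite{AM} the constraint (CT) is displayed with extra terms
at distances 0 and 1. The tabulated numbers $v_0=1.402497\ldots$ and
$v_1=10.960984\ldots$ must be read as the total coefficients of $1$ and $J_0(t)$,
these terms included. This is the reading that yields their equation
$\delta^2+7.188702\,\delta-1.893645=0$ and their condition $W(0)\ge1$.}
Since $|J_0|\le1$, rounding the weights changes $F$ by at most
$101\cdot5\cdot10^{-5}$. Their result therefore gives $F\ge-1.41$, which is more
than the lemma claims.

We rely on their computation and have not repeated it. The margin makes it easy to
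repeat. Writing $F(t)=\sum_lc_lJ_0(r_lt)$, one finds $\sum_l|c_l|r_l^{-1/2}<46$ and
$\sum_l|c_l|r_l^2<72$. The bound $|J_0(x)|\le\sqrt{2/(\pi x)}$ then settles
$t\ge620$. The bound $|J_0''|\le1/2$ gives $|F''|\le36$, so it is enough to see
that $F\ge-1.43$ at the multiples of $0.1$ in $[0,620]$.

\subsection{Every model has density less than $0.2564$}\label{sub:end}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $f$ be the correlation function of a model of density $\delta$. By
Lemma~\ref{lem:count},
\[
L(f)\le2.7706+1.8937\,(1/\delta-6)=1.8937/\delta-8.5916 .
\]
By Theorem~\ref{th:radial} applied to $f-\delta$, we have
$f(z)=\delta+\int J_0(t|z|)\,d\nu(t)$ for $z\ne0$, where $\nu$ has mass at most
$1-\delta$. As $F(0)=10.9610-6\cdot1.8937=-0.4012$, Lemma~\ref{lem:witness} gives
\[
L(f)=\delta F(0)+\int F\,d\nu\ \ge\ -0.4012\,\delta-1.48\,(1-\delta).
\]
Comparing the two bounds and multiplying by $\delta$, we get
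\[
1.0788\,\delta^2+7.1116\,\delta\le1.8937 .
\]
The left side increases with $\delta$ and exceeds $1.894$ at $\delta=0.2564$. Hence
$\delta<0.2564$. By Lemma~\ref{lem:model}, $m_1(\R^2)\le0.2564$ and
$\chi_f(\R^2)\ge1/0.2564>3.9$.
\end{proof}

\section*{Concluding remark}

Section~\ref{sec:radial} involves no computation and does not depend on the rest of
the paper. It can replace the proof of the rigidity theorem in \cite{OAI}, which is
also the only non-classical input of \cite{LS}. We do not know a proof of
Theorem~\ref{th:main}, or even of its first inequality, that needs no numerical
verification.

\begin{thebibliography}{99}

\bibitem{ACMVZ} G.~Ambrus, A.~Csisz\'arik, M.~Matolcsi, D.~Varga and P.~Zs\'amboki.
The density of planar sets avoiding unit distances.
\emph{Math. Program.} 207 (2024), 303--327.

\bibitem{AM} G.~Ambrus and M.~Matolcsi.
Density estimates of 1-avoiding sets via higher order correlations.
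\emph{Discrete Comput. Geom.} 67 (2022), 1245--1256. Section numbers and data refer
to arXiv:1809.05453.

\bibitem{BPS} T.~Bellitto, A.~P\^echer and A.~S\'edillot.
On the density of sets of the Euclidean plane avoiding distance 1.
\emph{Discrete Math. Theor. Comput. Sci.} 23:1 (2021), \#8.

\bibitem{CR} D.~W. Cranston and L.~Rabern.
The fractional chromatic number of the plane.
\emph{Combinatorica} 37 (2017), 837--861.

\bibitem{Croft} H.~T. Croft. Incidence incidents. \emph{Eureka} 30 (1967), 22--26.

\bibitem{Crum} M.~M. Crum. On positive-definite functions.
\emph{Proc. London Math. Soc.} (3) 6 (1956), 548--560.

\bibitem{DOV} E.~DeCorte, F.~M. de Oliveira Filho and F.~Vallentin.
Complete positivity and distance-avoiding sets.
\emph{Math. Program.} 191 (2022), 487--558.

\bibitem{dLG} K.~de Leeuw and I.~Glicksberg.
The decomposition of certain group representations.
\emph{J. Analyse Math.} 15 (1965), 135--192.

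\bibitem{DV} \'A.~D\'ucz and D.~Varga.
A unit-distance graph in the plane with independence ratio below $1/4$.
arXiv:2606.28157.

\bibitem{HK} B.~Host and B.~Kra.
Nonconventional ergodic averages and nilmanifolds.
\emph{Ann. of Math.} 161 (2005), 397--488.

\bibitem{KMOR} T.~Keleti, M.~Matolcsi, F.~M. de Oliveira Filho and I.~Z. Ruzsa.
Better bounds for planar sets avoiding unit distances.
\emph{Discrete Comput. Geom.} 55 (2016), 642--661.

\bibitem{LS} S.~Li and Y.~Su.
Every $n$ points in the plane contain $(m_1+o(1))n$ points with no unit distance.
arXiv:2610.15424.

\bibitem{MRVZ} M.~Matolcsi, I.~Z. Ruzsa, D.~Varga and P.~Zs\'amboki.
The fractional chromatic number of the plane is at least 4. arXiv:2311.10069.

\bibitem{OV} F.~M. de Oliveira Filho and F.~Vallentin.
Fourier analysis, linear programming, and densities of distance avoiding sets in
$\R^n$. \emph{J. Eur. Math. Soc.} 12 (2010), 1417--1428.

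\bibitem{OAI} OpenAI. The Euclidean plane is not five-colorable.
Preprint, 23 September 2026, \texttt{github.com/openai/math}.

\end{thebibliography}
\end{document}
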